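\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{paralist}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Do}{\mathcal{D}^{\circ}}
\newcommand{\IM}{\mathrm{IM}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\oto}{\leftrightarrow}

\title{Constraint-Based Causal Discovery with Cycles, Latent Confounders\\ and Selection Bias beyond $\sigma$-Faithfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FCI algorithm is sound and complete in the presence of feedback if the data are $\sigma$-faithful. Linear systems generally violate this assumption, because they obey the stronger $d$-separation Markov property. In this work, we give an algorithm that is sound and identifies the Markov equivalence class under either separation criterion, allowing for cycles, latent confounders and selection bias. It takes time $3^n n^{O(1)}$ on $n$ variables. When the variables may be vector-valued, it also finds every identifiable ancestral and non-ancestral relation. We then show that the natural strengthenings fail under $d$-separation: (i) Markov equivalence of directed mixed graphs is coNP-complete; (ii) completeness requires $2^{\Omega(n)}$ independence tests, even for skeletons of degree six; and (iii) if the variables are known to be scalar, no algorithm finds all identifiable arrowheads, or all identifiable tails, in time $2^{o(n^2/\log^2 n)}$ unless the Exponential Time Hypothesis fails. In that last case, enumerating all graphs is nearly optimal.
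\end{abstract}

\section{INTRODUCTION}

Constraint-based causal discovery infers causal relations from conditional independences. One would like an algorithm for this task to be \emph{sound}, so that its conclusions are correct, and \emph{complete}, so that it misses nothing that the independences imply. For acyclic systems with latent confounders and selection bias, Fast Causal Inference (FCI) has both properties \citep{SMR1999,Zhang2008}.

With feedback, two separation criteria become relevant. Simple structural causal models (SCMs) are always Markov with respect to $\sigma$-separation, while linear and discrete ones are even Markov with respect to $d$-separation \citep{Spirtes1995,FM2017,Bongers2021}. For the first criterion the theory is well developed. \citet[Theorem 1]{MC2020} proved that FCI is sound, arrowhead complete, tail complete and Markov complete, assuming $\sigma$-faithfulness and no selection bias. \citet{YM2025} characterized $\sigma$-Markov equivalence under selection bias. Recently, \citet{MS2026} showed how to identify the equivalence class of any mixed graph that is separation equivalent to an acyclic one. All these results concern independence models that some acyclic graph also represents.

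Under $d$-separation, cycles produce models that no acyclic graph represents, and much less is known. Without latent variables, \citet{Richardson1996,Richardson1997} gave the sound CCD algorithm and a characterization of Markov equivalence that can be checked in polynomial time. With latent variables, there are the SAT-based search of \citet{Hyttinen2013} and the CCI algorithm of \citet{Strobl2019}. CCI is sound, but it is not complete and is not guaranteed to identify the equivalence class. \citet{CM2023} simplified Richardson's characterization, pointed to sound and complete discovery with latent confounders as an open problem, and conjectured that their characterization extends to that case by means of ``(virtual) collider triples with order''.

In this work, we determine how much of the theorem of \citet{MC2020} survives for arbitrary directed mixed graphs under $d$-separation, with selection bias. This setting contains the $\sigma$-separation setting. We give an algorithm with two orientation rules that is sound and Markov complete and runs in single-exponential time (Theorem~\ref{thm:main}). It is also arrowhead and tail complete, even for non-adjacent pairs, if an observed variable may consist of several mutually interacting coordinates.

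One could hope for more: a polynomial-time equivalence test, few independence tests on sparse graphs, or completeness when each variable is known to have one coordinate. We rule out the first unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:conp}), and with it every efficiently checkable form of the conjecture of \citet{CM2023}. We rule out the second unconditionally (Theorem~\ref{thm:tests}). For the third, we show that exhaustive search is optimal up to logarithmic factors in the exponent, assuming the Exponential Time Hypothesis (Theorem~\ref{thm:eth}).

\section{PRELIMINARIES}

A \emph{directed mixed graph} (DMG) $\G$ has directed and bidirected edges, and may contain directed cycles. We write $\an_\G(X)$ for the ancestors of a set $X$, including $X$ itself, and call $X$ \emph{ancestral} if $\an_\G(X)=X$. An inner node of a walk is a \emph{collider} if both its edges on the walk point into it. Every node on a walk is an ancestor of an endpoint or of a collider. A walk between nodes outside $Z$ is \emph{$d$-open} given $Z$ if its colliders lie in $\an_\G(Z)$ and its other nodes lie outside $Z$. A \emph{$\sigma$-open} walk may in addition have non-colliders in $Z$, provided that on the walk they point only to nodes of their own strongly connected component. Two sets are $d$-separated ($\sigma$-separated) given $Z$ if no $d$-open ($\sigma$-open) path joins them. It is standard that paths may be replaced by walks here \citep{Koster2002,FM2017}. The sets of separations are denoted $\IM_d(\G)$ and $\IM_\sigma(\G)$.

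It suffices to study $d$-separation, for the following reason.

\begin{proposition}\label{prop:sigma}
Let $\G^+$ arise from a DMG $\G$ by adding $u\oto v$ for all distinct $u,v$ in the same strongly connected component. Then $\G^+$ has the same directed edges as $\G$, and $\IM_d(\G^+)=\IM_\sigma(\G)$.
\end{proposition}
\begin{proof}
The two graphs have the same acyclifications, and a DMG has the same $\sigma$-separations as its acyclifications \citep[Proposition 2]{MC2020}. So $\IM_\sigma(\G)=\IM_\sigma(\G^+)\subseteq\IM_d(\G^+)$. Conversely, take a path in $\G$ that is $\sigma$-open given $Z$. Each of its edges $u\to v$ with $u\in Z$ lies within a strongly connected component, so we may replace it by $u\oto v$. The nodes in $Z$ are then colliders and all other nodes keep their marks. The new path is $d$-open in $\G^+$.
\end{proof}

The variables of an SCM need not be one-dimensional, and an independence model does not record their dimensions. We therefore allow a variable to be represented by several nodes.

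\begin{definition}
A \emph{block DMG} over a set $V$ of $n$ observed variables is a DMG $\G$ whose nodes are partitioned into a possibly empty set $S$ of \emph{selection nodes} and nonempty \emph{blocks} $[v]$, $v\in V$, each inducing a strongly connected subgraph. It is \emph{scalar} if every block is a single node. With $[Y]=\bigcup_{v\in Y}[v]$, we put
\begin{align*}
\IM(\G)&=\{\langle X,Y,Z\rangle : X,Y,Z\subseteq V \text{ disjoint},\ [X] \text{ and } [Y] \text{ are $d$-separated given } [Z]\cup S\},\\
\An_\G(Y)&=\{v\in V: [v]\subseteq \an_\G([Y]\cup S)\}.
\end{align*}
Two block DMGs are \emph{(Markov) equivalent} if they have the same model $\IM$.
\end{definition}

Scalar block DMGs are the usual DMGs with selection variables. As is customary for FCI, ancestors of selection nodes count as ancestors of everything. Since blocks are strongly connected, $v\in\An_\G(Y)$ as soon as one node of $[v]$ is an ancestor of $[Y]\cup S$.

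Given a model $I=\IM(\G)$, a set $T\subseteq V$ and distinct $i,j\in T$, we write
\[
i\sim_T j \quad\Longleftrightarrow\quad \langle i,j,T\setminus\{i,j\}\rangle\notin I .
\]
These relations determine $I$, because two sets are separated exactly when all pairs of their elements are. We call $i,j$ \emph{adjacent} if $i\sim_T j$ for all $T\ni i,j$. The adjacent pairs form the \emph{skeleton}. A \emph{partial ancestral graph} (PAG) is the skeleton with an arrowhead, a tail or a circle at each end of each edge.

\begin{definition}
Fix a class of block DMGs, and consider a deterministic algorithm that has oracle access to $\IM(\G)$ for some $\G$ in the class and whose output includes a PAG. On an edge between $w$ and $z$, an arrowhead at $w$ is \emph{true} for $\G$ if $w\notin\An_\G(z)$, and a tail at $w$ is \emph{true} if $w\in\An_\G(z)$. For this class, the algorithm is
\begin{compactitem}
\item \emph{sound} if its arrowheads and tails are always true for $\G$;
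\item \emph{arrowhead (tail) complete} if it places every arrowhead (tail) that is true for all members of the class equivalent to $\G$;
\item \emph{Markov complete} if inequivalent members of the class receive different outputs.
\end{compactitem}
\end{definition}

Soundness and Markov completeness pass to subclasses. Arrowhead and tail completeness need not.

\section{EXTENSIONS TO THE $d$-SEPARATION SETTING}

A reduction to acyclic graphs is not available here. Instead, we isolate two traces that ancestral relations leave in the independence model, and then show by an explicit construction that there are no others. Throughout this section, $\G$ is a block DMG over $V$, $I=\IM(\G)$, and $T+w$ stands for $T\cup\{w\}$.

\subsection{TRANSPARENT VARIABLES AND CLOSED SETS}

A \emph{$T$-walk} is a walk in $\G$ whose colliders lie in $[T]\cup S$ and whose inner non-colliders lie outside $[T]\cup S$.

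\begin{lemma}\label{lem:walk}
For distinct $i,j\in T$, the following are equivalent:
\begin{compactenum}[(i)]
\item $i\sim_T j$;
\item there is a walk between $[i]$ and $[j]$ with all colliders in $\an_\G([T]\cup S)$ and all inner non-colliders outside $[T]\cup S$;
\item there is a $T$-walk between $[i]$ and $[j]$.
\end{compactenum}
\end{lemma}
\begin{proof}
Every walk between $[i]$ and $[j]$ has a subwalk between these blocks with no inner node in either. Passing to it proves (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i). For (ii)$\Rightarrow$(iii), insert at each collider outside $[T]\cup S$ a detour along a shortest directed path to $[T]\cup S$ and back.
\end{proof}

In particular, any edge between $[i]$ and $[j]$ makes $i$ and $j$ adjacent. The next two notions depend only on $I$. They are relatives of the ordered upward and downward stability of \citet{Sadeghi2017}.

\begin{definition}
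A variable $w\notin T$ is \emph{transparent for $T$} if, for all distinct $i,j\in T$,
\[ i\sim_{T+w}w\sim_{T+w}j \ \Longrightarrow\ i\sim_T j .\]
A set $A\subseteq V$ is \emph{closed} if, for all $T\subseteq V$ and all distinct $i,j\in T\cap A$,
\[ i\sim_{T\cap A}j \ \Longrightarrow\ i\sim_T j .\]
\end{definition}

Applying the definition twice shows that the intersection of two closed sets is closed.

\begin{lemma}\label{lem:transp}
\begin{compactenum}[(i)]
\item Every $w\in\An_\G(T)\setminus T$ is transparent for $T$.
\item If $w$ is transparent for $T$, then for all distinct $i,j\in T$,
\begin{equation}\label{eq:elim}
i\sim_T j \quad\Longleftrightarrow\quad i\sim_{T+w}j \ \text{ or }\ i\sim_{T+w}w\sim_{T+w}j .
\end{equation}
\item Two block DMGs are equivalent if, for every $T\subseteq V$, either they have the same relation $\sim_T$ or some $w\notin T$ is transparent for $T$ in both.
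\end{compactenum}
\end{lemma}
\begin{proof}
(i) Take $(T+w)$-walks from $[i]$ and from $[j]$ to $[w]$, stop each at its first node in $[w]$, and join these two nodes by a path inside $[w]$. The nodes of $[w]$ lie in $\an_\G([T]\cup S)$ but not in $[T]\cup S$. So the resulting walk satisfies Lemma~\ref{lem:walk}(ii).

(ii) A walk that avoids $[w]$ is a $T$-walk if and only if it is a $(T+w)$-walk. Suppose that a walk of either kind between $[i]$ and $[j]$ meets $[w]$. Its part up to the first visit and its part from the last visit are $(T+w)$-walks, so $i\sim_{T+w}w\sim_{T+w}j$. This proves ``$\Rightarrow$'', and together with transparency it proves ``$\Leftarrow$''.

(iii) Use \eqref{eq:elim} and downward induction on $|T|$.
\end{proof}

A \emph{district} of a DMG is a connected component with respect to its bidirected edges. A district together with all its parents is called a \emph{family}. We will use the classical moralization criterion in the following form.

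\begin{lemma}\label{lem:moral}
Let $A=\An_\G(T)$. For distinct $i,j\in A$, we have $i\sim_A j$ if and only if some family of the subgraph induced by $[A]\cup S$ meets both $[i]$ and $[j]$. For distinct $i,j\in T$, we have $i\sim_T j$ if and only if the undirected graph $(A,\sim_A)$ has a path between $i$ and $j$ with no inner node in $T$.
\end{lemma}
\begin{proof}
The set $[A]\cup S$ is ancestral. Hence the $A$-walks between $[i]$ and $[j]$ are the walks within this set whose inner nodes are all colliders. Two distinct nodes are joined by such a walk exactly when they share a family. The second claim follows by applying \eqref{eq:elim} to the elements of $A\setminus T$ in turn.
\end{proof}

Let $\D_\G$ be the directed graph on $V$ with an edge $u\to v$ whenever $u,v$ are adjacent and $u\in\An_\G(v)$. A directed path in $\G$ that avoids $S$ projects to a directed walk in $\D_\G$.

\begin{lemma}\label{lem:closed}
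Every $\D_\G$-ancestral set is closed. In particular, every set $\An_\G(Y)$ is closed.
\end{lemma}
\begin{proof}
Let $A$ be $\D_\G$-ancestral, and let $\pi$ be a $(T\cap A)$-walk with both ends in $[A]$. It suffices to show that $\pi$ stays in $[A]\cup S$, since it is then a $T$-walk. Otherwise, let $x\in[w]$ be its first node outside $[A]\cup S$. We have $x\in\an_\G([A]\cup S)$.

If $x\notin\an_\G(S)$, a directed path from $x$ to $[A]$ avoids $S$. Hence $w\in A$, a contradiction. If $x\in\an_\G(S)$, let $y\in[v]$ be the last node of $[A]$ before $x$ on $\pi$. All nodes between $y$ and $x$ are colliders in $S$, so $v$ and $w$ are adjacent by Lemma~\ref{lem:walk}. Thus $w\to v$ is in $\D_\G$, and again $w\in A$.
\end{proof}

\subsection{THE ALGORITHM}

Call a pair $(w,T)$ \emph{forced} if, for some distinct $i,j\in T$, the variable $w$ belongs to an inclusion-minimal set $W\subseteq V\setminus T$ with $i\not\sim_{T\cup W}j$. The \emph{Ancestral Closure} (AC) algorithm computes the skeleton and then applies two rules.

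\medskip\noindent\textbf{Rule 1 (possible causes).}
Let $\Do$ be the directed graph on $V$ that has the edge $w\to z$ if and only if $w,z$ are adjacent and $w$ is transparent for every $T$ with $z\in T\subseteq V\setminus\{w\}$. Let $R$ be the set of all $w$ that are transparent for every $T\subseteq V\setminus\{w\}$.

\medskip\noindent\textbf{Rule 2 (definite causes).}
Given $Y\subseteq V$, start with $B=Y$. As long as there is a forced pair $(w,T)$ with $w\notin B$ such that every directed path in $\Do$ from $w$ to $T$ contains an element of $B$, add $w$ to $B$. The condition on paths is monotone in $B$, so the final set $B(Y)$ does not depend on the order of the steps.

\medskip\noindent\textbf{Output.}
On the edge between $w$ and $z$, put at $w$ an arrowhead if $w\to z$ is absent from $\Do$, a tail if $w\in B(\{z\})$, and a circle otherwise. For each non-adjacent pair $i,j$, also list its \emph{activating sets}: the inclusion-minimal $\Do$-ancestral sets $A\ni i,j$ with $i\sim_A j$.

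\medskip
The rules are forms of two familiar principles: variables that create a dependence are non-ancestors, and variables needed for an independence are ancestors. These principles go back to \citet{SMR1999} and \citet{CH2011}, and are also used by \citet{Strobl2019} and \citet{MS2026}. Activating sets play the role of the minimal collider paths of \citet{Zhao2005}. What is new is that they suffice in the present generality.

As an example, take Richardson's graph $x\to a\rightleftarrows b\leftarrow y$. Its only separations are those of $x$ and $y$ given $\emptyset$ and given $\{a,b\}$. Neither $a$ nor $b$ is transparent for $\{x,y\}$, so both get arrowheads on their edges to $x$ and $y$. The pair $(b,\{x,y,a\})$ is forced, which gives $b\in B(\{a\})$. By symmetry $a\in B(\{b\})$, and the cycle is detected.

\subsection{REALIZABLE DIRECT CAUSES}

By Lemmas~\ref{lem:transp}(i) and~\ref{lem:closed},
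\begin{equation}\label{eq:contain}
\D_\G\subseteq\Do, \qquad\text{and hence every $\Do$-ancestral set is closed.}
\end{equation}
The \emph{direct-cause graph} of a block DMG has an edge $u\to v$, for distinct $u,v\in V$, whenever some directed edge leads from $[u]$ to $[v]$. The following result, on which completeness rests, describes all direct-cause graphs that can explain $I$.

\begin{proposition}\label{prop:real}
A directed graph $\D$ on $V$ is the direct-cause graph of some block DMG $\HH$ without selection nodes and with $\IM(\HH)=I$ if and only if $\D\subseteq\Do$ and every $\D$-ancestral set is closed.
\end{proposition}
\begin{proof}
If $\HH$ exists, then $\D\subseteq\D_\HH\subseteq\Do$. Each $\D$-ancestral set $A$ equals $\An_\HH(A)$, so it is closed by Lemma~\ref{lem:closed}.

For the converse, we build $\HH$ from three kinds of nodes.
\begin{compactenum}[(a)]
\item Each block $[v]$ has a \emph{hub} $h_v$, with edges $h_v\to x$ and $x\to h_v$ for every other node $x$ of the block.
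\item For each edge $u\to v$ of $\D$, the block $[v]$ has a node $x_{uv}$, with an edge $h_u\to x_{uv}$.
\item For each $\D$-ancestral set $A$ and each pair with $i\sim_A j$ in $I$, fix an $A$-walk in $\G$ from $[i]$ to $[j]$. Let $i=c_0,c_1,\dots,c_t=j$ be the variables of its successive nodes in $[A]$, with repetitions. Add a \emph{chain} $x_0\oto x_1\oto\cdots\oto x_t$ of new nodes, with $x_r$ in the block of $c_r$.
\end{compactenum}
The blocks are strongly connected, and the direct-cause graph of $\HH$ is $\D$.

Let $A'$ be $\D$-ancestral. We use Lemma~\ref{lem:moral} to show that $\sim_{A'}$ is the same in $\IM(\HH)$ and in $I$. If $u\sim_{A'}v$ in $I$, the chain for $A'$ and this pair lies in $[A']$, so $u\sim_{A'}v$ in $\IM(\HH)$.

Conversely, suppose that a family of the subgraph of $\HH$ induced by $[A']$ meets two different blocks $[u]$ and $[v]$. Its district is not a hub, because the family of a hub lies in one block. If the district is a node of kind (b), then $u,v$ are joined in $\D\subseteq\Do$. They are then adjacent, so $u\sim_{A'}v$ in $I$. Otherwise the district is a segment of a chain that was built for some $\D$-ancestral set $A$. Then $\{u,v\}=\{c_p,c_q\}$ for some $p<q$ with $c_p,\dots,c_q\in A\cap A'$. The corresponding part of the chosen $A$-walk in $\G$ is an $(A\cap A')$-walk, so $u\sim_{A\cap A'}v$ in $I$. Since $A$ is closed, $u\sim_{A'}v$ in $I$.

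Finally, if $T$ is not $\D$-ancestral, some $w\notin T$ has a child in $T$. This $w$ is transparent for $T$ in $I$ because $\D\subseteq\Do$, and in $\IM(\HH)$ by Lemma~\ref{lem:transp}(i). Lemma~\ref{lem:transp}(iii) now gives $\IM(\HH)=I$.
\end{proof}

\subsection{SOUNDNESS AND COMPLETENESS}

\begin{theorem}\label{thm:main}
Let $\G$ be any block DMG over $V$. On input $\IM(\G)$, the AC algorithm runs in time $3^nn^{O(1)}$ and is
\begin{compactenum}[(i)]
\item \emph{sound}: all its arrowheads and tails are true for $\G$, and for every $Y\subseteq V$,
\[ B(Y)\subseteq\An_\G(Y)\subseteq\an_{\Do}(Y\cup R), \]
where $R$ may be omitted if $\G$ has no selection nodes;
\item \emph{arrowhead complete}: there are block DMGs $\HH^\circ$ and $\HH'$ equivalent to $\G$, the first without selection nodes, such that $\An_{\HH^\circ}(Y)=\an_{\Do}(Y)$ and $\An_{\HH'}(Y)=\an_{\Do}(Y\cup R)$ for all $Y$;
\item \emph{tail complete}: for every $Y$ there is a block DMG $\HH$ equivalent to $\G$, without selection nodes, such that $\An_\HH(Y)=B(Y)$;
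\item \emph{Markov complete}: two block DMGs are equivalent if and only if they yield the same skeleton, the same arrowheads and the same activating sets.
\end{compactenum}
\end{theorem}
\begin{proof}
There are $3^n$ pairs of disjoint sets $(T,W)$. For fixed $i,j,T$, the minimal sets $W$ are found by dynamic programming over the subsets of $V\setminus T$. All other steps take polynomially many passes over the subsets of $V$. This gives the running time.

(i) If $w,z$ are adjacent and $w\in\An_\G(z)$, then $w\to z$ is in $\Do$ by \eqref{eq:contain}. So all arrowheads are true. Next let $w\in\An_\G(Y)$. If $[w]\subseteq\an_\G(S)$, then $w\in R$ by Lemma~\ref{lem:transp}(i). Otherwise a directed path from $[w]$ to $[Y]$ avoids $S$, and so $w\in\an_{\Do}(Y)$.

For the lower bound, suppose that Rule~2 adds $w$ to a set $B\subseteq\An_\G(Y)$, using a pair $(w,T)$ that is forced by $i,j,W$. The set $A=\An_\G(T)$ is closed, so $i\not\sim_{T\cup W}j$ implies $i\not\sim_{T\cup(W\cap A)}j$. By minimality $W\subseteq A$, and so $w\in\An_\G(T)$. If $[w]\subseteq\an_\G(S)$, then $w\in\An_\G(Y)$. Otherwise $\D_\G\subseteq\Do$ has a directed path from $w$ to $T$. This path contains some $b\in B$, so $w\in\An_\G(b)\subseteq\An_\G(Y)$. Hence $B(Y)\subseteq\An_\G(Y)$, and all tails are true.

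(ii) By \eqref{eq:contain}, Proposition~\ref{prop:real} applies to $\Do$, and its construction yields $\HH^\circ$. To obtain $\HH'$, give the hub of each $v\in R$ a new child that is a selection node. Both graphs have the stated ancestors. If $T$ is $\Do$-ancestral and contains $R$, the new families each meet only one block, so $\sim_T$ is unchanged. Any other $T$ misses some $w$ that lies in $R$ or has a $\Do$-child in $T$. Such a $w$ is transparent for $T$ in both models. Thus $\HH'$ is equivalent to $\HH^\circ$ by Lemma~\ref{lem:transp}(iii).

(iii) Let $B=B(Y)$, and obtain $\D$ from $\Do$ by deleting all edges from $V\setminus B$ to $B$. Then $B$ is $\D$-ancestral. We show in three steps that every $\D$-ancestral set is closed.

\emph{Step 1: every $\D$-ancestral set $A\supseteq B$ is closed.} Otherwise there are a set $T'$ and distinct $i,j\in T:=T'\cap A$ with $i\sim_T j$ and $i\not\sim_{T'}j$. Choose a minimal $W\subseteq T'\setminus A$ with $i\not\sim_{T\cup W}j$. It contains some $w$, and $(w,T)$ is forced. Every directed path in $\Do$ from $w$ to $T$ has an edge from $V\setminus A$ to $A$. That edge is not in $\D$, so its head is in $B$. Rule~2 would therefore have added $w$ to $B$, contradicting $w\notin A$.

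\emph{Step 2: if $\Do$ has a directed path from $u\in B$ to $v\in B$, $u\ne v$, with no inner node in $B$, then $u\to v$ is in $\D$.} The path lifts to a directed path in $\HH^\circ$ from $[u]$ to $[v]$ with no inner node in $[B]$. Hence $u\sim_{T\cap B}v$ for every $T\ni u,v$. As $B$ is closed by Step~1, $u$ and $v$ are adjacent. So $u\to v$ lies in $\D_{\HH^\circ}\subseteq\Do$, and it was not deleted.

\emph{Step 3: every $\D$-ancestral set $A$ is closed.} Suppose that $u\in B$ has a directed path to $A$ in $\Do$. By Step~2, each stretch between consecutive elements of $B$ on this path can be replaced by an edge of $\D$. The edges after the last element of $B$ are in $\D$ as well. Hence $u\in A$, which shows that
\[ A=(A\cup B)\cap\an_{\Do}(A). \]
The first set on the right is closed by Step~1 and the second by \eqref{eq:contain}. So $A$ is closed.

Proposition~\ref{prop:real} now provides an equivalent $\HH$ with $\An_\HH(Y)=\an_\D(Y)\subseteq B$. Part (i), applied to $\HH$, gives the reverse inclusion.

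(iv) The output is a function of $I$, so we need only recover $I$ from it. The skeleton and the arrowheads determine $\Do$. For $\Do$-ancestral sets $A'\subseteq A$, \eqref{eq:contain} shows that $i\sim_{A'}j$ implies $i\sim_A j$. Hence, for $\Do$-ancestral $A\ni i,j$, we have $i\sim_A j$ exactly when $i,j$ are adjacent or $A$ contains one of their activating sets. Every other set $T$ has a $\Do$-parent outside $T$, which is transparent for $T$. Lemma~\ref{lem:transp}(iii) completes the proof.
\end{proof}

Parts (i) and (iv) apply in particular to ordinary DMGs, and so characterize their $d$-Markov equivalence, with or without selection bias. Parts (ii) and (iii) show that both bounds in (i) are attained. They cover all pairs of variables, whether or not these are adjacent.

\section{LOWER BOUNDS}

We now examine the three ways in which one might hope to strengthen Theorem~\ref{thm:main}. All DMGs that we construct in this section are scalar and have no selection nodes.

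\subsection{MARKOV EQUIVALENCE}

Markov equivalence can be decided in polynomial time if there are no bidirected edges \citep{Richardson1997} or no cycles \citep{Ali2009}. By acyclification, the same holds under $\sigma$-separation. On the other hand, \citet{Mogensen2023} proved coNP-completeness for the asymmetric $\mu$-separation of local independence graphs. The following reduction is in the same spirit, in that directed cycles tie together the occurrences of a literal.

\begin{theorem}\label{thm:conp}
Deciding whether two DMGs satisfy $\IM_d(\G_1)=\IM_d(\G_2)$ is coNP-complete, even if they have the same bidirected edges and the same ancestral relations.
\end{theorem}
\begin{proof}
A triple on which the graphs disagree can be verified in polynomial time, so the problem is in coNP.

Let $\varphi$ be a CNF formula with nonempty clauses $K_1,\dots,K_m$. Create nodes $a,b$, a node $p_\ell$ for every literal $\ell$, and two nodes $o_{t,\ell},o'_{t,\ell}$ for every $t$ and every $\ell\in K_t$. Let $C_\ell$ consist of all nodes with index $\ell$. The graph $\G_1$ has all directed edges within each $C_\ell$, and also the following edges, for all variables $x$ and all indices for which the nodes exist:
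\[
a\to p_x\oto p_{\neg x}\leftarrow b,\qquad
o_{t,\ell}\oto o_{t+1,\ell'},\qquad o'_{t,\ell}\oto o'_{t+1,\ell'},\qquad
a\to o_{1,\ell},\qquad b\to o'_{m,\ell}.
\]
The graph $\G_2$ has in addition the edges $b\to o_{m,\ell}$. These create no new ancestral relations. By Lemma~\ref{lem:moral}, the graphs are equivalent if and only if, within every ancestral set $A$, the same pairs of nodes share a family.

Such a set $A$ contains each $C_\ell$ entirely or not at all. Call $\ell$ \emph{active} if $C_\ell\subseteq A$. The family of a district consists of the sets $C_\ell$ that the district meets, possibly together with $a$ or $b$. The only families that differ between the graphs belong to districts of unprimed $o$-nodes that reach layer $m$, and these gain $b$ in $\G_2$. The primed copy of such a district has a family in $\G_1$ that contains $b$ and the same sets $C_\ell$. Therefore only the pair $a,b$ can be affected.

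In $\G_1$, this pair shares a family exactly when two complementary literals are active. In $\G_2$, it also does so when an unprimed district reaches both layer $1$ and layer $m$, that is, when every clause has an active literal. Any set of literals can be the active one. So the graphs are inequivalent if and only if $\varphi$ is satisfiable.
\end{proof}

\citet{CM2023} did not give a formal definition of virtual collider triples with order. Theorem~\ref{thm:conp} shows that, unless $\mathrm P=\mathrm{NP}$, no definition can lead to a polynomial-time criterion like the two that their conjecture would unify.

\subsection{SPARSE GRAPHS}

Under $\sigma$-separation, FCI+ is sound and complete and needs only $n^{O(k)}$ tests if the skeleton has maximum degree $k$ \citep{CMH2013,MC2020}. Under $d$-separation no such bound holds.

\begin{theorem}\label{thm:tests}
Fix any class of block DMGs that contains all scalar DMGs without selection nodes. Suppose that an algorithm is sound for this class, and is arrowhead complete, tail complete or Markov complete for it. Then for every $n=3m+2$ with $m\ge2$, there is a DMG on $n$ nodes, with a skeleton of maximum degree at most six, on which the algorithm performs at least $2^{m-1}$ independence tests.
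\end{theorem}
\begin{proof}
The nodes are $a,b$ and $a_t,b_t,s_t$ for $1\le t\le m$. For $F\subseteq\{1,\dots,m\}$, let $\G_F$ have the edges
\[
a\to a_1\oto a_2\oto\cdots\oto a_m,\qquad b_1\oto b_2\oto\cdots\oto b_m\leftarrow b,\qquad a_t\to b_t,\qquad b_t\to a_t,
\]
together with $a_t\leftarrow s_t\to b_t$ for $t\in F$ and $a_t\oto s_t\oto b_t$ for $t\notin F$. As in Proposition~\ref{prop:sigma}, $\G_F^+$ also has all edges $a_t\oto b_t$. Give $a_t,b_t,s_t$ level $t$, give $a$ level $1$, and give $b$ level $m$. Put $C_t=\{a_t,b_t\}$ and
\[ T_F=\{a,b\}\cup C_1\cup\dots\cup C_m\cup\{s_t:t\in F\}. \]
We claim that in $\G_F^+$,
\begin{equation}\label{eq:levels}
x\sim_T y\quad\Longleftrightarrow\quad T\text{ meets $C_t$ for all $t$ between the levels of $x$ and $y$, inclusive},
\end{equation}
and that the same holds in $\G_F$ with the single exception $a\not\sim_{T_F}b$.

A $T$-walk between $x$ and $y$ meets each of these sets $C_t$ and consists of ancestors of $T$. Since $C_t$ has no children outside itself, $T$ meets $C_t$. Conversely, assume the right-hand side of \eqref{eq:levels}. We verify Lemma~\ref{lem:walk}(ii). Every node of level $t$ other than $b$ either equals $a_t$ or has an edge into $a_t$. So if $b\notin\{x,y\}$, we can walk along the nodes $a_t$, with all inner nodes being colliders. If $a\notin\{x,y\}$, we use the nodes $b_t$ instead.

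To connect $a$ with $b$, we follow the first track up to some level $t$ and cross to the second. In $\G_F^+$ we use $a_t\oto b_t$. In $\G_F$ we can use $a_t\to b_t$ if $a_t\notin T$, and $a_t\leftarrow b_t$ if $b_t\notin T$. We can pass through $s_t$ if $t\in F$ and $s_t\notin T$, or if $t\notin F$ and $s_t\in T$. Some crossing is thus available unless $T=T_F$. The set $T_F$ is ancestral and has the two tracks as separate districts, so $a\not\sim_{T_F}b$ by Lemma~\ref{lem:moral}. This proves the claim.

Thus all $\G_F^+$ have the same model $I_0$, whose skeleton has maximum degree at most six by \eqref{eq:levels}. A test can distinguish $I_F=\IM(\G_F)$ from $I_0$ only if its conditioning set is $T_F\setminus\{a,b\}$. Run the algorithm on $I_0$. For every $F$ whose conditioning set it does not use, it must give the same output on $I_F$. A Markov complete algorithm therefore performs at least $2^m$ tests.

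For the other two cases, consider the mark at $s_1$ on the edge to $a_1$. On $I_0$, soundness forces a circle, since $s_1$ is an ancestor of $a_1$ in $\G_F^+$ exactly when $1\in F$.

If $1\notin F$, then $s_1$ is not transparent for $T_F\ni a_1$ in $I_F$. By Theorem~\ref{thm:main}(i), the arrowhead is true for every block DMG with model $I_F$.

If $1\in F$, then $(s_1,T_F\setminus\{s_1,b_1\})$ is forced in $I_F$, by the pair $a,b$ and $W=\{s_1,b_1\}$. A directed path in $\Do$ from $s_1$ to $T_F\setminus\{s_1,b_1\}$ that avoids $a_1$ must begin with $s_1\to b_1\to z$ for some $z\in\{a,a_2,b_2\}$. But $b_1$ is transparent neither for $\{a,a_2\}$ nor for $\{a,b_2\}$, so no such path exists. Hence $s_1\in B(\{a_1\})$, and the tail is true for every block DMG with model $I_F$.

In either case, there are $2^{m-1}$ sets $F$ for which the output on $I_F$ must differ from that on $I_0$.
\end{proof}

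The running time in Theorem~\ref{thm:main} is therefore optimal up to a constant factor in the exponent.

\subsection{SCALAR VARIABLES AS BACKGROUND KNOWLEDGE}

If each variable is known to have a single coordinate, and hence a single structural equation, more marks can become identifiable. Without selection bias, they can all be found in time $2^{O(n^2)}$ by enumerating all DMGs. Under the Exponential Time Hypothesis (ETH), little can be gained over this, even with causal sufficiency.

\begin{theorem}\label{thm:eth}
Fix any class of scalar DMGs, possibly with selection nodes, that contains all DMGs with neither bidirected edges nor selection nodes. Unless ETH fails, no algorithm that is sound and either arrowhead complete or tail complete for this class runs in time $2^{o(n^2/\log^2n)}$.
\end{theorem}

We use two known results. First, unless ETH fails, 3-colorability of $N$-vertex graphs of maximum degree four cannot be decided in time $2^{o(N)}$ \citep{GJS1976,IPZ2001}. Second, every permutation of $\{0,1\}^k$ is a composition of $2k-1$ permutations, each of which leaves all but one fixed coordinate unchanged. These factors can be computed in time polynomial in $2^k$ \citep{Benes1965,Waksman1968}.

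Write $\ecc(U)$ for the least number of cliques that cover the edges of an undirected graph $U$. In the next proof, the device of covering irrelevant edges by forced cliques follows \citet{CPP2016}.

\begin{lemma}\label{lem:ecc}
From an $N$-vertex graph $\Gamma$ of maximum degree four, one can compute in polynomial time a graph $U_0$ without isolated vertices and integers $1\le\kappa\le\kappa'$ with the following properties. Both $\kappa'$ and the number of vertices of $U_0$ are $O(\sqrt N\log N)$. Moreover, $\ecc(U_0)\le\kappa'$, and $\ecc(U_0)\le\kappa$ if and only if $\Gamma$ is 3-colorable.
\end{lemma}
\begin{proof}
\emph{Step 1: routing the edges through a small table.} After adding isolated vertices, we may take the vertex set of $\Gamma$ to be $\{0,1\}^{2r}$, with $r\ge1$ and $4^r\le4N$. Write a vertex as $p=(p',p'')$ with two halves of length $r$, and put $L=4r-1\ge3$. Split the edges greedily into seven matchings. For each matching $M$, factor the permutation that swaps the ends of its edges into $L$ steps as above. Each edge $pq\in M$, oriented arbitrarily, then has a trajectory $p=p_0,p_1,\dots,p_L=q$. For fixed $M$ and $t$, the position $p_t$ determines the edge.

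A \emph{wire} consists of an edge $pq\in M$ and a color $\gamma\in\{1,2,3\}$. Its \emph{group} is $g=(M,\gamma)$. It uses the following rows and columns, where equal labels denote the same row or column:
\begin{align*}
\rho_0&=p', & \rho_t&=(g,t,p'_{t-1},p'_t)\quad(1\le t\le L), & \rho_{L+1}&=q',\\
c_0&=(p'',\gamma), & c_t&=(g,t,p''_t)\quad(1\le t<L), & c_L&=(q'',\gamma).
\end{align*}
The table has a \emph{cell} $x_{p,\gamma}$ in row $p'$ and column $(p'',\gamma)$ for every vertex $p$ and color $\gamma$. For every wire and $1\le t\le L$, it has cells $y_t=(\rho_t,c_{t-1})$ and $z_t=(\rho_t,c_t)$. The labels of such a cell determine the group and the position of its wire at time $t-1$ or $t$, so different wires have different cells $y_t,z_t$.

A \emph{demand} is a pair of a row and a set of columns, and we call this set a \emph{pattern}. The demands are $(p',\{(p'',1),(p'',2),(p'',3)\})$ for every vertex, and $(\rho_t,\{c_{t-1},c_t\})$ for every wire and $1\le t\le L$. Consecutive rows $\rho_t,\rho_{t+1}$ of a wire, $0\le t\le L$, are said to \emph{conflict}. Two cells \emph{clash} if they lie in the same column and in conflicting rows. A \emph{solution} is a clash-free set of cells that contains, for each demand $(\rho,C)$, a cell $(\rho,c)$ with $c\in C$.

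The clashing pairs are exactly the pairs $\{x_{p,\gamma},y_1\}$, $\{z_t,y_{t+1}\}$ and $\{z_L,x_{q,\gamma}\}$ along a single wire. Indeed, consider conflicting rows $(g,t,\cdot,e)$ and $(g,t+1,e,\cdot)$. Since $L\ge3$, a column in which both have a cell has the form $(g,t,f)$. Both cells then belong to the unique wire of group $g$ that is at $(e,f)$ at time $t$. Similarly, a clash between the rows $e$ and $(g,1,e,\cdot)$ lies in a column $(f,\gamma)$. It involves $x_{(e,f),\gamma}$ and the cell $y_1$ of the wire of group $g$ that starts at $(e,f)$. The other end is symmetric.

Along a wire, choosing $x_{p,\gamma}$ forces $z_1,\dots,z_L$ in turn, and so excludes $x_{q,\gamma}$. If $x_{p,\gamma}$ is not chosen, we can meet the demands of the wire with all $y_t$. If $x_{q,\gamma}$ is not chosen, we can use all $z_t$. Hence a solution exists if and only if $\Gamma$ is 3-colorable.

Since each routing step changes at most one fixed coordinate, there are $O(r2^r)=O(\sqrt N\log N)$ rows, columns and patterns. The rows fall into three conflict-free classes: the rows $p'$, those with odd $t$, and those with even $t$.

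\emph{Step 2: the graph.} Take as vertices the rows, the patterns, and two vertices $\alpha_c,\beta_c$ for each column $c$. The \emph{required} edges are all $\alpha_c\beta_c$, and $\rho C$ for each demand $(\rho,C)$. The \emph{free} edges join
\begin{compactitem}
\item any two non-conflicting rows, and any two patterns;
\item a row and a pattern that do not form a demand;
\item each of $\alpha_c,\beta_c$ to every row with a cell in column $c$ and to every pattern containing $c$.
\end{compactitem}
Let $K$ range over the three classes of rows and the set of patterns. For each vertex $v$ and each $K$, the vertex $v$ and its neighbors in $K$ along free edges form a clique of free edges. These cliques cover all free edges. For each pair $(v,K)$, add a new vertex adjacent to exactly that clique. This gives $U_0$.

Let $\nu$ be the number of new vertices. They are pairwise non-adjacent, and no clique containing one of them contains a required edge. Their closed neighborhoods cover all edges except the required ones. Hence $\ecc(U_0)=\nu+\mu$, where $\mu$ is the least number of cliques covering the required edges. A row together with all patterns is a clique, so we can take $\kappa'=\nu+\#\text{columns}+\#\text{rows}$. Put $\kappa=\nu+\#\text{columns}$.

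Given a solution, take for each column $c$ the clique formed by $\alpha_c$, $\beta_c$, the rows with a chosen cell in $c$, and the patterns containing $c$. These cliques cover the required edges. Conversely, suppose that $\mu\le\#\text{columns}$. As the $\alpha_c$ are pairwise non-adjacent, an optimal cover of the required edges consists of exactly one clique through each $\alpha_c$. Choose the cells $(\rho,c)$ for which $\rho$ lies in the clique of $\alpha_c$. These do not clash. Each demand $(\rho,C)$ is covered by the clique of some $\alpha_c$, which requires $c\in C$. So we have a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $U_0$ have vertices $v_1,\dots,v_m$, with $m\ge4$ and none isolated. Suppose we know that $\ecc(U_0)\le k+1$, where $k\ge1$. We show that one run of the algorithm on $2m+k+4$ variables decides whether $\ecc(U_0)\le k$.

Obtain $U_1$ from $U_0$ by adding a cycle $z_1,\dots,z_m$ and the edges $v_iz_i$. The new edges lie in no triangle, so $\ecc(U_1)=\ecc(U_0)+2m$. Next add vertices $u_0,\dots,u_k$, adjacent to each other and to all of $U_1$, and a vertex $w$ adjacent to $u_0$ and $u_1$. Let $V_0$ be the set of these $2m+k+2$ vertices. Finally add $x,x'$, adjacent to each other and to all of $V_0$. Call the resulting graph $U$ and its vertex set $V$. Define a model $I$ by
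\[
i\sim_Tj\quad\Longleftrightarrow\quad T\ne\{x,x'\}\text{ and $U$ has a path between $i$ and $j$ with no inner vertex in $T$}.
\]
Queries to $I$ can be answered in polynomial time.

\emph{$I$ is a valid input.} Let $Q_0,\dots,Q_k$ be cliques, possibly empty, that cover the edges of $U_0$. Define a directed graph $\G$ in which $x,x'$ have no parents and are parents of all of $V_0$. The remaining parents are as follows, with $z_0=z_m$:
\[
\begin{array}{c|cccc}
\text{node} & z_i & v_i & u_l & w\\ \hline
\text{parents} & z_{i-1},u_0,\dots,u_k & z_i,u_0,\dots,u_k & Q_l\cup\{u_{l'}:l'\ne l\} & u_0,u_1
\end{array}
\]
Every $v_i$ lies in some $Q_l$, so $V_0\setminus\{w\}$ is strongly connected. The ancestral sets that meet $V_0$ are $V\setminus\{w\}$ and $V$. On each of them, the families cover exactly the edges that $U$ induces. Since the neighbors of $w$ form a clique, Lemma~\ref{lem:moral} gives $\IM(\G)=I$.

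\emph{Case 1: $\ecc(U_0)\le k$.} We can take $Q_0=\emptyset$. Change $\G$ so that the parents of $w$ are $x,x'$ and those of $u_0$ are $w,u_1,x,x'$. The set $V_0\setminus\{w\}$ remains strongly connected, and the families still cover exactly the edges of $U$. The ancestral sets that meet $V_0$ are now $V$ and $\{w,x,x'\}$, the latter being a family. So the model is again $I$. In $\G$, $u_0$ is an ancestor of $w$ and not conversely, while the opposite holds in the new graph. A sound algorithm must therefore leave circles at both ends of the edge between $u_0$ and $w$.

\emph{Case 2: $\ecc(U_0)=k+1$.} Let $\HH$ be any scalar DMG with selection nodes $S$ and model $I$. No element of $V_0$ is transparent for $\{x,x'\}$, so none is an ancestor of $\{x,x'\}\cup S$. Thus all children of $V_0$ lie in $V_0$, and a family can meet $V_0$ only if its district does.

By Lemma~\ref{lem:moral}, the families of $\HH$, restricted to $V$, are cliques of $U$ that cover all its edges. At least $\ecc(U_1)=|V_0|-1$ of them contain an edge of $U_1$, and none of those contains $w$. The district of $w$ gives one more. But at most $|V_0|$ districts meet $V_0$. Hence each of them contains exactly one node of $V_0$, and $w$ lies only in the family of its own district. It follows that $w$ has no children. This family must also contain $u_0$, which forces $u_0\to w$. So the arrowhead at $w$ and the tail at $u_0$ are true for every such $\HH$, and the algorithm must place at least one of them.

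The output therefore distinguishes the two cases. Apply this test to the graph of Lemma~\ref{lem:ecc} for $k=\kappa'-1,\kappa'-2,\dots,\kappa$, stopping at the first negative answer. Each positive answer guarantees that the next input is valid. This decides 3-colorability with polynomially many runs on $n=O(\sqrt N\log N)$ variables. A running time of $2^{o(n^2/\log^2n)}$ would give total time $2^{o(N)}$, contradicting ETH.
\end{proof}

\section{DISCUSSION AND CONCLUSION}

Sound discovery that identifies the Markov equivalence class is possible with cycles, latent confounders and selection bias, and it does not require knowing which separation criterion applies.

\begin{corollary}
Suppose that the conditional independences among the observed variables of an SCM, given its selection variables, are exactly the $\sigma$-separations of its graph $\G$, or exactly the $d$-separations. If the AC algorithm uses consistent independence tests, then with probability tending to one all its arrowheads and tails are true for $\G$, and its output determines the independence model.
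\end{corollary}
\begin{proof}
Only finitely many tests are performed, so all are correct with probability tending to one. Apply Theorem~\ref{thm:main} to $\G$, or to the graph $\G^+$ of Proposition~\ref{prop:sigma}.
\end{proof}

Arrowhead and tail completeness depend on what is known about the variables. If their dimensions are unrestricted, the two rules suffice and the optimal running time is $2^{\Theta(n)}$. If they are known to be scalar, the rules are not complete. Under ETH, no method is then complete even in time polynomial in the size of the full independence model. If $\sigma$-faithfulness is known to hold, FCI remains the appropriate algorithm, since that assumption justifies additional orientations.

Our results do not cover arbitrary distributions that are only $\sigma$-Markov and $d$-faithful, whose independences may lie anywhere between $\IM_\sigma(\G)$ and $\IM_d(\G)$. We also leave open whether the logarithmic factors in Theorem~\ref{thm:eth} can be removed.

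\end{document}
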